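\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\sump}{\sum_{\mathbf p}}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Stability and Linear Response of Polarized Fermi Superfluids at All
Wave Vectors and Finite Temperature in BCS-BEC Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the gauge-invariant mean-field density and spin response
of a three-dimensional Fermi superfluid with population imbalance is that of
a stable medium. We consider equal masses, a zero-range interaction of any
strength, and any nonzero temperature. We prove that the thermodynamic
condition $\partial^2\Omega/\partial\Delta^2\ge0$ makes the amplitude and
phase kernels strictly positive at every nonzero wave vector. The response
then has no growing mode, its spectral weight is nonnegative, and the $f$-sum
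and susceptibility sum rules hold at every such wave vector. We also derive
the phase diagram of uniform states. The gap equation has at most two
nontrivial solutions, and there is exactly one tricritical field for each
chemical potential and temperature. Phase separation strictly preempts the
divergence of the susceptibilities except at the tricritical points, where
the spin susceptibility diverges in equilibrium. An exact identity explains
why a negative superfluid density is never the first instability.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two-component atomic Fermi gases can be tuned from a BCS superfluid to a
Bose-Einstein condensate (BEC) of pairs, and the two populations can be
chosen independently \cite{GPS,RS}. With unequal populations, the uniform
superfluid competes with phase separation and with the modulated states of
Fulde, Ferrell, Larkin, and Ovchinnikov (FFLO) \cite{Sarma,FFLO}. At
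unitarity and on the BCS side, mean-field theory allows a stable uniform
polarized superfluid only at nonzero temperature \cite{Chen,He}.

Guo, Li, He, and Chien \cite{Guo} constructed the density and spin response
of this state by including the consistent fluctuations of the order parameter
(CFOP) \cite{Kulik}. Their kernels obey the Ward identities, and their
susceptibilities diverge on the spinodal
$\Omega''\equiv\partial^2\Omega/\partial\Delta^2=0$, where $\Omega$ is the
thermodynamic potential. From phase diagrams computed at three couplings they
concluded that phase separation occurs first. Their stability analysis is
restricted to long wavelengths. It leaves open whether the kernels diverge
earlier at a finite wave vector, or have poles at complex frequency that
would take weight out of the sum rules.

Several parts of this question have been studied. Positivity of the
susceptibility matrix is equivalent to $\Omega''>0$ \cite{Chen,GSW}. Pao, Wu,
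and Yip \cite{Pao} found numerically that it is a stronger condition than
positivity of the superfluid density $n_s$, and remarked that they knew of no
reason for this. He, Jin, and Zhuang \cite{He} showed that $n_s$ and
$\Omega''$ are approximately proportional at weak coupling. At $T=0$,
Gubankova, Mannarelli, and Sharma \cite{GMS} compared the stability conditions
to second order in gradients, and Lamacraft and Marchetti \cite{LM} computed
the growing modes inside the spinodal. Giannakis \emph{et al.} \cite{GHHR}
found that in the weakly coupled gapless state the amplitude instability is
stronger at nonzero momentum. The line of tricritical points was computed by
Parish \emph{et al.} \cite{Parish}. On the rigorous side, Freiji, Hainzl, and
Seiringer \cite{FHS} gave criteria for the existence of solutions of the gap
equation. Lemm and Roos \cite{LR} recently proved that the transition among
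uniform states is of first order at small Zeeman field and sufficiently low
temperature, for a broad class of potentials.

Here we settle the question for the zero-range interaction at all $T>0$, with
no restriction on coupling, chemical potential, polarization, or wave vector.
Section~\ref{sec:static} shows that $\Omega''\ge0$ implies stability at every
nonzero wave vector. Section~\ref{sec:response} derives the spectral
representation and sum rules of the response, and Sec.~\ref{sec:results}
obtains the phase diagram of uniform states. The proof rests on two
observations. The thermodynamically stable region is monotone in suitable
variables, and the kernels at finite wave vector can be expressed through the
curvature of $\Omega$ at other points of that region. We caution that all
statements concern mean-field theory with Gaussian fluctuations.

We set $\hbar=k_B=2m=1$ and $\sump=\int d^3p/(2\pi)^3$. The chemical
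potentials are $\mu_{\uparrow,\downarrow}=\mu\pm h$ with $h\ge0$. The contact
attraction $U$ is related to the scattering length by
$1/U=-1/(8\pi a_s)+\sump1/(2p^2)$, with a spherical cutoff that is removed at
the end. With $\xi_{\mathbf p}=p^2-\mu$ and
$E_{\mathbf p}=(\xi_{\mathbf p}^2+\Delta^2)^{1/2}$,
\begin{equation}
\Omega=\frac{\Delta^2}{U}+\sump\Big\{\xi_{\mathbf p}
-T\ln\Big[2\cosh\frac{E_{\mathbf p}}T+2\cosh\frac hT\Big]\Big\}.
\end{equation}
Temperature and imbalance enter the static theory through
\begin{equation}\label{g}
g(y)=\frac{\sinh(\sqrt y/T)}{2\sqrt y\,[\cosh(\sqrt y/T)+\cosh(h/T)]}
=T\sum_n\frac1{y+w_n^2},
\end{equation}
where $w_n=(2n+1)\pi T-ih$. In terms of $s=\Delta^2$,
\begin{equation}\label{gap}
\frac{\partial\Omega}{\partial s}=-\frac1{8\pi a_s}-I(s),\qquad
I(s)=\sump\Big[g(\xi_{\mathbf p}^2+s)-\frac1{2p^2}\Big],
\end{equation}
and the gap equation is $I(s)=-1/(8\pi a_s)$. We define
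\begin{equation}\label{A}
A(\mu,c)=-\sump g'(p^4-2\mu p^2+c),\qquad c=\mu^2+\Delta^2 .
\end{equation}
Then $I'(s)=-A$, and $\Omega''=4\Delta^2A$ on a solution of the gap equation.

\section{Static Fluctuations of the Order Parameter}\label{sec:static}

\subsection{Amplitude and phase kernels}

The Nambu propagator is $\hat G_{\mathbf p}=(iw_n-\hat H_{\mathbf p})^{-1}$,
with $\hat H_{\mathbf p}=\xi_{\mathbf p}\sigma_3-\Delta\sigma_1$. We write the
wave vector as $\mathbf q=2\mathbf k$ and use subscripts $\pm$ for the momenta
$\mathbf p\pm\mathbf k$. The static amplitude ($j=1$) and phase ($j=2$)
kernels, called $\tilde Q_{jj}$ in Ref.~\cite{Guo}, are
\begin{equation}
2M_j(k)=\frac2U+T\sum_n\sump\Tr\big(\sigma_j\hat G_+\sigma_j\hat G_-\big).
\end{equation}
The static mixed kernel vanishes because its integrand is odd in $\mathbf p$.
Taking the trace and eliminating $U$ with the gap equation gives
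\begin{align}
M_2(k)&=T\sum_n\sump\frac{(\xi_+-\xi_-)^2}{2D_+D_-},\label{M2}\\
M_1(k)&=M_2(k)+2\Delta^2A_k,\qquad A_k=T\sum_n\sump\frac1{D_+D_-},\label{M1}
\end{align}
where $D_\pm=w_n^2+E_\pm^2$ and $A_0=A$. We use these formulas as definitions
for arbitrary $\mu$ and $\Delta$. Since $w_n$ is complex, their terms have no
definite sign.

The main result is the following. \emph{For $T>0$, $\Delta>0$, and any $\mu$
and $h$,}
\begin{equation}\label{main}
A\ge0\quad\Longrightarrow\quad M_1(k)>0\ \text{ and }\ M_2(k)>0
\quad\text{for all }k>0 .
\end{equation}
Conversely, $A<0$ makes $M_1$ negative at small $k$, because
$M_1(0)=2\Delta^2A$. The criterion is therefore necessary and sufficient.

\subsection{Monotonicity of the stable region}

Consider $A(\mu,c)$ on the domain $c\ge\max(\mu,0)^2$, where the argument of
$g'$ in Eq.~\eqref{A} is nonnegative. Appendix~\ref{app:mono} proves that
\begin{equation}\label{trans}
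A=0\quad\Longrightarrow\quad
\frac{\partial A}{\partial c}>0,\quad
\frac{\partial A}{\partial\mu}<0,\quad
\frac{\partial A}{\partial h}<0,
\end{equation}
with $c$, $\mu$, and $h$ as independent variables. Along a segment on which
$c$ does not decrease and $\mu$ does not increase, $A$ can thus pass through
zero only upward. At fixed $h$ and $T$ it follows that
\begin{equation}\label{mono}
A(\mu,c)\ge0\quad\Longrightarrow\quad A(\mu',c')>0
\end{equation}
for all $\mu'\le\mu$ and $c'\ge c$ with $(\mu',c')\ne(\mu,c)$. Note that $\mu$
is lowered at fixed $c$, the squared excitation energy at $p=0$, and not at
fixed $\Delta$.

\subsection{Stability at finite wave vector}

Let $z=(c+w_n^2)^{1/2}$ and $a=[(z-\mu)/2]^{1/2}$, with principal square
roots. Appendix~\ref{app:bubble} establishes the equalities in
\begin{align}
L&\equiv\int_{-\infty}^\infty\frac{dp}{2\pi}\,g(E_p^2)
=T\sum_n\frac1{4za},\label{L}\\
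R(k)&\equiv\frac T{64\pi}\sum_n\frac1{za(a^2+k^2)}
=\int_0^1dv\,A\big(\mu-2(1-v^2)k^2,\,c\big),\label{R}\\
P(k)&\equiv T\sum_n\frac1{a(a^2+k^2)}=8L+64\pi(\mu-2k^2)R(k),\label{P}
\end{align}
and the following identities, with derivatives taken at fixed $\Delta$:
\begin{align}
\partial_k(kM_2)&=\frac{k^2}{8\pi}P(k),\label{dM2}\\
(\partial_k+2k\,\partial_\mu)(kA_k)&=R(k).\label{transport}
\end{align}
Appendix~\ref{app:large} shows that $P(k)>0$ whenever $2k^2>\mu$.

We now assume $A\ge0$ and prove Eq.~\eqref{main}.

\emph{Phase kernel.} By Eqs.~\eqref{mono} and \eqref{R}, $R(k)>0$ for $k>0$.
Equation~\eqref{P} then gives $P\ge8L>0$ for $2k^2\le\mu$. Hence $P>0$ for all
$k>0$, and integrating Eq.~\eqref{dM2} gives $M_2>0$.

\emph{Amplitude kernel for $\mu\le0$.} Integrating Eq.~\eqref{transport}
along a line of constant $\mu-k^2$ gives
\begin{equation}
kA_k=\int_0^kdk'\,R(k')\Big|_{\mu\to\mu'},\qquad \mu'=\mu-k^2+k'^2 .
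\end{equation}
Here $\mu'\le\mu\le0$, so $c'=\mu'^2+\Delta^2\ge c$. The integrand is positive
by Eqs.~\eqref{mono} and \eqref{R}. Thus $A_k>0$ and $M_1>M_2>0$.

\emph{Amplitude kernel for $\mu>0$.} Now $c'$ can be smaller than $c$, and we
use the phase kernel to compensate. The momentum transverse to $\mathbf k$
enters $A_k$ only through $\mu-p_\perp^2$. Therefore
$\partial_\mu A_k=A_k^\parallel/4\pi$, with the one-dimensional integral
\begin{equation}
A_k^\parallel=T\sum_n\int\frac{dp}{2\pi}\frac1{D_+D_-}
=\int\frac{dp}{2\pi}\frac{g(E_<^2)-g(E_>^2)}{E_>^2-E_<^2}.
\end{equation}
Here $E_>$ and $E_<$ are the larger and the smaller of $E_{p\pm k}$.
Equations~\eqref{M1}, \eqref{dM2}, and \eqref{transport} combine into
\begin{equation}\label{dM1}
\partial_k(kM_1)=2\Delta^2R+\frac{k^2}{8\pi}
\big(P-8\Delta^2A_k^\parallel\big).
\end{equation}
By Eq.~\eqref{g}, $Eg(E^2)$ increases with $E$. The integrand of
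$A_k^\parallel$ is therefore at most
$g(E_>^2)/[E_<(E_<+E_>)]\le g(E_>^2)/2\Delta^2$, so that
\begin{equation}\label{Lmax}
8\Delta^2A_k^\parallel\le4L_>,\qquad
L_>\equiv\int\frac{dp}{2\pi}\,g(E_>^2)\le2L .
\end{equation}
The last step uses $g(E_>^2)\le g(E_+^2)+g(E_-^2)$. For $2k^2\le\mu$ we
already have $P\ge8L\ge4L_>$. For $2k^2>\mu>0$, Appendix~\ref{app:large}
proves $P\ge4L_>$ directly. In both cases
$\partial_k(kM_1)\ge2\Delta^2R>0$, and hence $M_1>0$. This completes the
proof of Eq.~\eqref{main}.

\section{Density and Spin Linear Response}\label{sec:response}

In this section $\Delta>0$ solves the gap equation, $\Omega''\ge0$, and
$\mathbf q\ne0$.

\subsection{Response kernel and absence of growing modes}

Let $|\alpha\rangle$ and $|\beta\rangle$ be eigenvectors of $\hat H_+-h$ and
$\hat H_--h$, with eigenvalues $e_\alpha$ and $e_\beta$. Set
$\varepsilon=e_\alpha-e_\beta$ and
$\lambda=[f(e_\beta)-f(e_\alpha)]/\varepsilon\ge0$, where $f$ is the Fermi
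function. The bare susceptibility for two Nambu vertices is
\begin{equation}\label{Pi}
\Pi_{XY}(\omega)=\sum_{\mathbf p\alpha\beta}
\frac{\lambda\,\varepsilon}{\varepsilon-\omega}\,
X_{\alpha\beta}^*Y_{\alpha\beta}.
\end{equation}
Indices $i,j=1,2$ stand for the vertices $\sigma_1,\sigma_2$. The CFOP
response is \cite{Guo,LM}
\begin{equation}\label{chi}
\chi_{XY}=\Pi_{XY}+\sum_{ij}\Pi_{Xi}(\cM^{-1})_{ij}\Pi_{jY},\qquad
\cM_{ij}=\frac2U\delta_{ij}-\Pi_{ij}.
\end{equation}
We take $O=u_n\sigma_3+u_s$ with real $u_n,u_s$ and write $\chi=\chi_{OO}$.
The choices $(u_n,u_s)=(1,0)$ and $(0,1)$ give the density and spin kernels
$-K^{00}$ and $-K_{\rm S}^{00}$ of Ref.~\cite{Guo}. Other choices include the
mixed response.

By Eq.~\eqref{main}, $\cM(0)=\mathrm{diag}(2M_1,2M_2)$ is positive definite,
so the static response is finite. Furthermore, \emph{$\cM(\omega)$ is
invertible for $\mathrm{Im}\,\omega>0$, so that no mode grows, and}
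\begin{equation}\label{nev}
\mathrm{Im}\,\frac{\chi(\omega)-\chi(0)}{\omega}\ge0
\qquad(\mathrm{Im}\,\omega>0).
\end{equation}
The argument is a version of Thouless's relation between static and dynamic
stability \cite{Thouless}. Define the $3\times3$ matrix
\begin{equation}
B(\omega)=\begin{pmatrix}-\cM_{ij}&\Pi_{iO}\\ \Pi_{Oj}&\Pi_{OO}-\chi(0)
\end{pmatrix}
=B(0)+\omega\sum_{\mathbf p\alpha\beta}
\frac{\lambda\,\mathbf b^\dagger\mathbf b}{\varepsilon-\omega},
\end{equation}
where $\mathbf b$ is the row vector $(\sigma_1,\sigma_2,O)_{\alpha\beta}$. The
last sum converges absolutely for nonreal $\omega$. The upper $2\times2$ block
of $B(0)$ is negative definite and its Schur complement is zero, so
$B(0)\le0$. With $\mathrm{Im}\,Z=(Z-Z^\dagger)/2i$,
\begin{equation}
\mathrm{Im}\frac{B(\omega)}\omega=\mathrm{Im}\,\omega\Big[
-\frac{B(0)}{|\omega|^2}+\sum_{\mathbf p\alpha\beta}
\frac{\lambda\,\mathbf b^\dagger\mathbf b}{|\varepsilon-\omega|^2}\Big]\ge0 .
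\end{equation}
The upper block of this matrix is strictly positive, which makes
$\cM(\omega)$ invertible. The column vector
$\mathbf v=(\cM^{-1}\Pi_{\cdot O},1)$ satisfies
$\mathbf v^\dagger B\mathbf v=\chi(\omega)-\chi(0)$, which proves
Eq.~\eqref{nev}.

\subsection{Sum rules}

Appendix~\ref{app:ward} derives from the Ward identities that
\begin{equation}\label{F}
\lim_{y\to\infty}y^2\chi(iy)=F\equiv\frac{q^2}{m}
\big[(u_n^2+u_s^2)\,n+2u_nu_s\,\delta n\big],
\end{equation}
where $n=n_\uparrow+n_\downarrow$ and $\delta n=n_\uparrow-n_\downarrow$.

We use a standard theorem \cite{Akhiezer}. If $N(\omega)$ is analytic with
$\mathrm{Im}\,N\ge0$ in the upper half plane, and $-iyN(iy)$ has a finite
limit as $y\to\infty$, then $N=\int d\Lambda(\varepsilon)/(\varepsilon-\omega)$
for a positive measure $\Lambda$ whose mass is that limit. Applied to
Eq.~\eqref{nev}, it gives
\begin{equation}\label{spec}
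\chi(\omega)=\int\frac{\varepsilon\,d\Lambda(\varepsilon)}{\varepsilon-\omega},
\qquad\int d\Lambda=\chi(0).
\end{equation}
The substitution $\mathbf p\to-\mathbf p$ in Eq.~\eqref{Pi} shows that $\chi$,
and hence $\Lambda$, is even. There is no atom at zero: the transitions with
$\varepsilon=0$ have measure zero for $\mathbf q\neq0$, so
$\chi(iy)\to\chi(0)$ as $y\to0$. Finally,
$y^2\chi(iy)=\int\varepsilon^2y^2\,d\Lambda/(\varepsilon^2+y^2)$, and monotone
convergence gives $\int\varepsilon^2d\Lambda=F$.

The spectral function $S=\pi^{-1}\mathrm{Im}\,\chi(\omega+i0)$ therefore obeys
\begin{equation}\label{sums}
\omega S(\omega)\ge0,\qquad
\int_{-\infty}^\infty d\omega\,\omega S=F,\qquad
\int_{-\infty}^\infty d\omega\,\frac S\omega=\chi(\mathbf q,0)<\infty .
\end{equation}
These hold at every $\mathbf q\ne0$ on the whole stable branch, including its
end point on the spinodal. For $\Omega''>0$, the $Q$-limit Ward identity of
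Ref.~\cite{Guo} identifies the $q\to0$ limit of the last integral with the
thermodynamic susceptibility.

\section{Results and Discussions}\label{sec:results}

\subsection{Phase diagram of uniform states}

Here equilibrium means the global minimum of $\Omega$ over uniform $\Delta$.
At $\Delta=0$, $A$ is positive for $h=0$ and negative for large $h$
(Appendix~\ref{app:mono}). By Eq.~\eqref{trans} it vanishes at exactly one
field $h_t(\mu,T)>0$. The tricritical points are given by $h=h_t$ and
$I(0)=-1/(8\pi a_s)$.

\emph{The gap equation has at most two solutions with $\Delta>0$, and at most
one of them is stable.} Indeed, $A>0$ for large $s$. By Eq.~\eqref{mono},
$I(s)$ then increases strictly on an interval $[0,s_*]$ and decreases
strictly beyond it, with $s_*>0$ exactly when $h>h_t$. Also $I\to-\infty$,
because $g(E^2)\le1/2E$. Thus $\Omega$ has at most one minimum with
$\Delta>0$, and two uniform superfluids never coexist.

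\emph{As $1/a_s$ increases at fixed $\mu,h,T$, there is exactly one
transition. It is continuous for $h\le h_t$ and of first order for $h>h_t$.}
To see this, write
\begin{equation}
\Omega(s)-\Omega(0)=s\Big[-\frac1{8\pi a_s}-\bar I(s)\Big],\qquad
\bar I(s)=\frac1s\int_0^sI(s')\,ds' .
\end{equation}
The transition occurs at $-1/(8\pi a_s)=\sup\bar I$. For $h\le h_t$, $I$ is
decreasing, the supremum is $I(0)$, and the gap grows continuously from zero.
For $h>h_t$, the relation $(s^2\bar I')'=sI'$ shows that $\bar I$ has a single
maximum, at some $s_1>s_*$. Then $s$ jumps from $0$ to $s_1$ and increases
thereafter. In both cases the equilibrium superfluid has $s>s_*$, so
$\Omega''>0$ and all the results above apply to it.

\emph{Phase separation strictly preempts the spinodal.} A solution with
$0<s\le s_*$ has
\begin{equation}\label{preempt}
\Omega(s)-\Omega(0)=\int_0^s\big[I(s)-I(s')\big]ds'>0 .
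\end{equation}
In particular, a state on the spinodal lies strictly above the normal state
with the same $\mu$, $h$, and $T$. Allowing modulated states can only lower
the competing potential further.

\emph{The thermodynamic susceptibilities of the equilibrium superfluid are
locally bounded except at the tricritical points, where the spin
susceptibility diverges.} For $\eta,\zeta\in\{\mu,h\}$, differentiating the
gap equation gives
\begin{equation}\label{thermo}
\chi_{\eta\zeta}=-\partial_\eta\partial_\zeta\Omega
+\frac{\partial_\eta I\,\partial_\zeta I}{A},
\end{equation}
with partial derivatives at fixed $s$. Suppose this is unbounded along a
sequence of equilibrium superfluids whose parameters converge to a point with
$T>0$. The gaps are bounded, so a subsequence tends to a solution with $A=0$
and $\Omega(s)\le\Omega(0)$. Equation~\eqref{preempt} forces $s=0$, and the
point is tricritical. Conversely, on approaching a tricritical point from the
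superfluid side, $s\to0$ and $A\to0^+$. The derivative $\partial_hI$ stays
away from zero because $\partial_hg<0$ for $h>0$. Hence
$\chi_{hh}\ge(\partial_hI)^2/A\to\infty$.

This proves the preemption observed in Ref.~\cite{Guo} and identifies its
only exception.

\subsection{Superfluid density and modulated pairing}

The superfluid density is $n_s=-\frac83\Delta^2\sump p^2g'(E_{\mathbf p}^2)$
\cite{Chen,He}. By Eq.~\eqref{moments} it equals $\Delta^2P(0)/24\pi$, and
Eq.~\eqref{P} gives the exact identity
\begin{equation}\label{ns}
n_s=\frac23\,\mu\,\frac{\partial^2\Omega}{\partial\Delta^2}
+\frac{\Delta^2}{3\pi}\int_{-\infty}^\infty\frac{dp}{2\pi}\,g(E_p^2).
\end{equation}
The first term is the weak-coupling relation of Ref.~\cite{He}, and the second
is always positive. For $\mu\ge0$, therefore, $n_s$ is still positive when
$\Omega''$ reaches zero. For $\mu<0$, Appendix~\ref{app:large} gives $P(0)>0$
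without any stability assumption. This supplies the reason asked for in
Ref.~\cite{Pao}.

The proof of $M_2>0$ used neither $\Delta>0$ nor the gap equation. At
$\Delta=0$, $M_2(k)$ is the static pair susceptibility of the normal gas at
zero momentum minus its value at momentum $2k$. That susceptibility thus has
its unique maximum at $q=0$ whenever $h\le h_t$ or $\mu\le0$. In particular,
a linear FFLO instability of the normal gas never precedes the continuous
transition.

Equation~\eqref{main} excludes a soft mode at finite wave vector in a stable
uniform superfluid. It does not exclude a modulated state of finite amplitude
with lower $\Omega$, which is expected in part of the BCS regime \cite{RS}.
The assumption of equal masses also matters. For a mass ratio of $6.7$,
mean-field calculations find a Lifshitz point in place of the tricritical
point \cite{BGS}.

\section{Conclusion}

For the equal-mass, zero-range Fermi gas at nonzero temperature, the sign of
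$\partial^2\Omega/\partial\Delta^2$ decides the linear stability of the
uniform polarized superfluid at all wave vectors. When it is nonnegative, the
CFOP density and spin kernels have no growing modes, have nonnegative spectral
weight, and satisfy their sum rules with real frequencies alone. Among uniform
states, the equilibrium superfluid always lies strictly inside the stable
region, and its thermodynamic susceptibilities diverge only on approaching a
tricritical point. Global stability against modulated states and the effects
of noncondensed pairs are not addressed here.

\appendix

\section{Proof of the Monotonicity Property}\label{app:mono}

The method of comparing sign changes is borrowed from the theory of total
positivity and log-concave functions \cite{Karlin}. No result of that theory
is needed.

Write $g=T\varphi'/(\varphi+C)$, with $\varphi(y)=\cosh(\sqrt y/T)$ and
$C=\cosh(h/T)$. The logarithmic derivative
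$\ell=g'/g=\varphi''/\varphi'-g/T$ satisfies
\begin{equation}
\ell'=(\ln\varphi')''-g\ell/T .
\end{equation}
Since $\varphi'\propto\prod_{j\ge1}[1+y/(\pi jT)^2]$, we have
$(\ln\varphi')''<0$. Thus $\ell'<0$ wherever $\ell\ge0$. Because $g\to0$ at
infinity, there is a finite $y_0\ge0$ such that $\ell$ is positive and
decreasing on $[0,y_0)$ and negative on $(y_0,\infty)$. For $h=0$,
Eq.~\eqref{g} gives $g'<0$ and $A>0$. At a zero of $A$ we therefore have
$h>0$, and it suffices to consider $\partial_C$ in place of $\partial_h$.

Put $s=c-\mu^2$, $X=x^2=\xi^2$, and $k_{1,2}=[\max(\mu\pm x,0)]^{1/2}$. Then
\begin{equation}\label{Ahat}
\hat A\equiv8\pi^2A=-\int_0^\infty W g\ell\,dX,\qquad
W(X)=\frac{k_1+k_2}{x}.
\end{equation}
In such integrals $g,\ell,\varphi$ are evaluated at $s+X$, and a subscript $s$
denotes their values at $X=0$. Suppose $\hat A=0$. Then $\ell$ must change
sign, so $X_0=x_0^2=y_0-s$ lies in the interior of the support of $W$.

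\emph{Derivatives in $c$ and $C$ for $\mu\ge0$.} Here $W$ is continuous and
decreases to zero, so $\nu=-W'>0$ and
\begin{equation}\label{parts}
\int Wu'\,dX=\int\nu\,[u(X)-u(0)]\,dX
\end{equation}
for the smooth bounded functions $u$ used below. In particular
$\hat A=\int\nu(g_s-g)\,dX$. Differentiating and using $\hat A=0$,
\begin{align}
\partial_c\hat A&=\int\nu\,(\ell_sg_s-\ell g)\,dX
=\int\nu g\,(\ell_s-\ell)\,dX>0,\\
\partial_C\hat A&=-\int\nu g\Big[\frac1{\varphi_s+C}
-\frac1{\varphi+C}\Big]dX<0 .
\end{align}

\emph{Derivatives in $c$ and $C$ for $\mu<0$.} Now $W$ vanishes for
$x\le|\mu|$. For $x>|\mu|$,
\begin{equation}
\theta\equiv\frac{W'}W=\frac{2|\mu|-x}{4x^2(x-|\mu|)} .
\end{equation}
This is positive and decreasing below $X_1=4\mu^2$ and negative above it.
Integration by parts gives $\hat A=\int Wg\theta\,dX$ and
$\partial_c\hat A=\int Wg\theta\ell\,dX$. Both $\int Wg\theta\,dX$ and
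$\int Wg\ell\,dX$ vanish, so in $\partial_c\hat A$ we may subtract a constant
from either $\ell$ or $\theta$.

If $X_1\le X_0$, subtract from $\ell$ its value at $X_1$. The difference has
the sign of $\theta$ everywhere. If $X_0<X_1$, subtract from $\theta$ its
value at $X_0$. The difference has the sign of $\ell$ everywhere. Either way,
$\partial_c\hat A>0$. Likewise
$\partial_C\hat A=-\int Wg\theta\,(\varphi+C)^{-1}dX$ is negative, as one sees
by subtracting from the decreasing factor $(\varphi+C)^{-1}$ its value at
$X_1$.

\emph{Derivative in $\mu$ for $\mu\le0$.} Use $y=s+X\in(c,\infty)$ as the
integration variable, so that $x=(y-c+\mu^2)^{1/2}$. At fixed $y$ and $c$,
$\tau\equiv\partial_\mu\ln W=1/(2x)+|\mu|/x^2$ is decreasing in $x$. Hence
\begin{equation}
\partial_\mu\hat A=-\int Wg\ell\,[\tau-\tau(x_0)]\,dX<0 .
\end{equation}
The formula extends to $\mu=0$ by dominated convergence, since
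$W\tau\le\frac32(y-c)^{-3/4}$.

\emph{Derivative in $\mu$ for $\mu>0$.} The weight has the scaling form
$W=\mu^{-1/2}W_1(X/\mu^2)$, so
$\hat A=-\mu^{3/2}\int W_1(v)\,g'(c+\mu^2(v-1))\,dv$. Differentiate this, and
apply Eq.~\eqref{parts} with $u=(X-\mu^2)g'$. At $\hat A=0$ the result is
\begin{equation}
-\frac\mu2\partial_\mu\hat A
=\int\nu\big[\mu^2\ell_sg_s-(\mu^2-X)\ell g\big]dX .
\end{equation}
Subtracting the vanishing quantities $\mu^2\ell_s\int\nu(g_s-g)\,dX$ and
$\gamma\int Wg\ell\,dX$, for any constant $\gamma$, gives
\begin{equation}\label{V}
-\frac\mu2\partial_\mu\hat A=\int\nu g\,(\mu^2\ell_s-V\ell)\,dX,\qquad
V=\mu^2-X+\gamma\frac W\nu .
\end{equation}
The integrand is positive if $V\le\mu^2$ for $x<x_0$ and $V\ge0$ for $x>x_0$.
We show that this can be arranged.

For $x<\mu$, put $\zeta=(\mu^2-X)^{1/2}$. Then $W=[2/(\mu-\zeta)]^{1/2}$ and
$V=\zeta^2+4\gamma\zeta(\mu-\zeta)$. Thus $0\le V\le\mu^2$ whenever
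$0\le\gamma\le\frac12$. For $x>\mu$,
\begin{equation}
V=\frac{4x^2(x+\mu)}{x+2\mu}\,[\gamma-t(x)],\qquad
t(x)=\frac9{32}-\frac1{32}\Big(1-\frac{4\mu}x\Big)^2 .
\end{equation}
The function $t$ increases up to $x=4\mu$ and then decreases to $\frac14$.
Choose $\gamma=t(\max(x_0,4\mu))\in(\frac14,\frac9{32}]$. For
$x>\max(x_0,\mu)$ we have $t\le\gamma$, so $V\ge0$. For $4\mu<x<x_0$ we have
$V<0$. For $\mu<x\le4\mu$,
\begin{equation}
V\le\frac{x+\mu}{x+2\mu}\,\frac{(4\mu-x)^2}8
\le\frac56\cdot\frac98\,\mu^2<\mu^2 .
\end{equation}
Hence $\partial_\mu\hat A<0$, and Eq.~\eqref{trans} is proved.

\emph{Large $h$.} As $C\to\infty$, $Cg$ increases to $T\varphi'$, and $Cg'$
stays bounded on bounded intervals. Consider $\hat A=\int\nu(g_s-g)\,dX$ for
$\mu\ge0$ and $\hat A=\int W'g\,dX$ for $\mu<0$. At large $X$, $W'$ is
negative and decays as a power, while $\varphi'$ grows faster than any power.
Monotone convergence gives $C\hat A\to-\infty$.

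\section{Expressions of the Static Kernels}\label{app:bubble}

Each Matsubara term depends on $r^2=\Delta^2+w_n^2$, which never lies on
$(-\infty,0]$. The identities used in the text are analytic in $r^2$ off that
half line, so it is enough to derive them for $r>0$. Their Matsubara sums
converge absolutely, with terms of order $|w_n|^{-3/2}$ or smaller.

Let $\kappa=(-\mu-ir)^{1/2}=a-ib$. Then $a^2+b^2=z$, $b^2-a^2=\mu$, and
$2ab=r$. The Fourier transform of a product of two Yukawa functions gives,
for $\mathrm{Re}\,\kappa_{1,2}>0$,
\begin{equation}
\sump\frac1{[(\mathbf p+\mathbf k)^2+\kappa_1^2]
[(\mathbf p-\mathbf k)^2+\kappa_2^2]}
=\frac1{8\pi k}\arctan\frac{2k}{\kappa_1+\kappa_2}.
\end{equation}
We apply this to the real parts of $1/[(\xi_+-ir)(\xi_-\pm ir)]$, which are
$(\xi_+\xi_-\pm r^2)/D_+D_-$. This yields $\sump1/(\xi^2+r^2)=1/8\pi a$ and
\begin{align}
k\sump\frac{(\xi_+-\xi_-)^2}{2D_+D_-}
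&=\frac1{8\pi}\Big[\frac ka-\arctan\frac ka\Big],\label{b1}\\
k\sump\frac1{D_+D_-}
&=\frac1{16\pi r^2}\Big[\arctan\frac ka
-\mathrm{Re}\arctan\frac k\kappa\Big].\label{b2}
\end{align}
Differentiating Eq.~\eqref{b1} in $k$ gives Eq.~\eqref{dM2}.

At fixed $r$, $\partial_\mu\kappa=-1/2\kappa$ and $\partial_\mu a=-a/2z$. The
operator $\partial_k+2k\partial_\mu$ therefore maps the bracket in
Eq.~\eqref{b2} to
\begin{equation}
\frac{a(z+k^2)}{z(a^2+k^2)}-\frac az=\frac{ab^2}{z(a^2+k^2)} .
\end{equation}
With $r^2=4a^2b^2$, this is Eq.~\eqref{transport}. The one-dimensional integral
of $1/(\xi^2+r^2)$ is $4\pi\partial_\mu(1/8\pi a)=1/4za$, which gives
Eq.~\eqref{L}.

Next, $\sump(p^4-2\mu p^2+z^2)^{-1}=1/8\pi a$ holds for all $z^2$ outside
$(-\infty,\max(\mu,0)^2]$. Differentiating in $z^2$, and in $\mu$ at fixed
$z$, gives on the whole domain of $A$
\begin{equation}\label{moments}
A=\frac T{64\pi}\sum_n\frac1{za^3},\qquad
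-\sump p^2g'=\frac T{64\pi}\sum_n\frac1{a^3}.
\end{equation}
Equation~\eqref{R} follows from
\begin{equation}
\frac1{a(a^2+k^2)}=\int_0^1\frac{dv}{[a^2+(1-v^2)k^2]^{3/2}},
\end{equation}
because adding $(1-v^2)k^2$ to $a^2$ amounts to lowering $\mu$ by
$2(1-v^2)k^2$ at fixed $z$. Equation~\eqref{P} follows from
$z=2(a^2+k^2)+\mu-2k^2$.

\section{Bounds for $2k^2>\mu$}\label{app:large}

Let $d=2k^2-\mu>0$. As a function of $r^2$, $1/[a(a^2+k^2)]$ is analytic off
$(-\infty,0]$ and decays as $|r|^{-3/2}$. It has no pole, since
$a^2+k^2=(z+d)/2$ and $\mathrm{Re}\,z\ge0$, and it is at worst of order $1/r$
at the origin. Cauchy's formula followed by the Matsubara sum gives
\begin{equation}
P=\int_0^\infty dx\,\rho(x)\,g(\Delta^2+x^2),\qquad
\rho=\frac{2x}\pi\,\mathrm{Im}\frac1{a(a^2+k^2)}\bigg|_{r^2=-x^2-i0}.
\end{equation}
On the cut, $a=-i(k_1-k_2)/2$ for $x<\mu$, and $a=(\sqrt e-ik_1)/2$ for
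$x>|\mu|$, where $e=x-\mu$. For $x<-\mu$, $a$ is real and $\rho=0$. Thus
\begin{equation}\label{rho}
\rho=\frac4\pi\,\frac{k_1+k_2}{d+k_1k_2}\quad(x<\mu),\qquad
\rho=\frac4\pi\,\frac{k_1(d+e)}{d^2+ek_1^2}\quad(x>|\mu|).
\end{equation}
Both expressions are positive, so $P>0$.

Now take $\mu>0$ and set $p_0=[\max(\mu-k^2,0)]^{1/2}<k$. In
$L_>=\pi^{-1}\int_0^\infty dp\,g(E_>^2)$ we have
$\xi_+^2-\xi_-^2=8pk(p^2+k^2-\mu)$. For $p>p_0$ the larger energy is $E_+$,
with $k_1=p+k$ and $x>x_*\equiv(k+p_0)^2-\mu$. For $p<p_0$ it is $E_-$, with
$k_2=k-p$ and $\mu-k^2<x<x_*=2kp_0$. Therefore
\begin{equation}
4L_>=\frac2\pi\int_{x_*}^\infty\frac{dx}{k_1}\,g(\Delta^2+x^2)
+\frac2\pi\int_{\mu-k^2}^{x_*}\frac{dx}{k_2}\,g(\Delta^2+x^2),
\end{equation}
where the second term is present only if $k^2<\mu$.

In the first range $k_1\ge k$, so $2k_1^2>d$. Both expressions in
Eq.~\eqref{rho} then exceed $2/\pi k_1$. In the second range,
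\begin{equation}
k_1k_2=(\mu^2-x^2)^{1/2}\ge[\mu^2-4k^2(\mu-k^2)]^{1/2}=d,
\end{equation}
so $\rho\ge2/\pi k_2$. The two ranges are disjoint, and hence $P\ge4L_>$.

\section{Ward Identities and the High-Frequency Limit}\label{app:ward}

From $\varepsilon O_{\alpha\beta}=(\hat H_+O-O\hat H_-)_{\alpha\beta}$ we get
\begin{equation}
\varepsilon O_{\alpha\beta}=(J+2i\Delta u_n\sigma_2)_{\alpha\beta},\qquad
J=(\xi_+-\xi_-)(u_n+u_s\sigma_3).
\end{equation}
Equation~\eqref{Pi} then gives, for a Hermitian vertex $X$,
\begin{equation}
\omega\Pi_{XO}=\Pi_{XJ}+2i\Delta u_n\Pi_{X2}-C_X,\qquad
C_X=\sump\Tr(XO\hat f_--OX\hat f_+).
\end{equation}
Here
\begin{equation}
\hat f=f(\hat H-h)=\tfrac12[1+f(E-h)-f(E+h)]-g(E^2)\hat H .
\end{equation}
We subtract the constant $\mathrm{diag}(0,1)$ from $\hat f$, shift the
momenta, and use the gap equation. This gives $C_{\sigma_1}=C_O=0$,
$C_{\sigma_2}=4i\Delta u_n/U$, and $C_J=F$. In particular
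\begin{equation}\label{WI}
\omega\Pi_{iO}=\Pi_{iJ}-2i\Delta u_n\cM_{i2},
\end{equation}
as in the Ward identities of Ref.~\cite{Guo}. Insertion into Eq.~\eqref{chi}
yields $\omega\chi_{XO}=\chi_{XJ}-C_X$. Taking $X=O$ and $X=J$, and using
$\chi_{XY}(\omega)^*=\chi_{YX}(\omega^*)$, we obtain
\begin{equation}
\omega^2\chi(\omega)=\chi_{JJ}(\omega)-F .
\end{equation}

It remains to show that $\chi_{JJ}(iy)\to0$. At large $p$, transitions within
a band have exponentially small $\lambda$. The two pair-breaking transitions
have $\varepsilon\simeq\pm2p^2$, $\lambda\simeq1/2p^2$, and
$J_{\alpha\beta}=O(1/p)$. Their vectors $(\sigma_1,\sigma_2)_{\alpha\beta}$
tend to $(1,i)$ and $(1,-i)$ up to phases. Three estimates follow.

First, $\sum\lambda|J_{\alpha\beta}|^2$ converges, so $\Pi_{JJ}(iy)\to0$ by
dominated convergence. Second, $\Pi_{iJ}(0)$ is finite by Eq.~\eqref{WI}, and
\begin{equation}
|\Pi_{iJ}(iy)-\Pi_{iJ}(0)|\le y\sum_{\mathbf p\alpha\beta}
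\frac{\lambda\,|J_{\alpha\beta}|}{|\varepsilon-iy|}=O(\ln y).
\end{equation}
The same bound holds for $\Pi_{Ji}$. Third, the Hermitian part of $\cM(iy)$ is
\begin{equation}
\cM_{ij}(0)+\sum_{\mathbf p\alpha\beta}\frac{\lambda\,y^2}{\varepsilon^2+y^2}
(\sigma_i)^*_{\alpha\beta}(\sigma_j)_{\alpha\beta}.
\end{equation}
The momenta $p\sim\sqrt y$ bound this matrix below by a positive constant
times $\sqrt y$, so $\|\cM^{-1}(iy)\|=O(y^{-1/2})$. The collective term in
$\chi_{JJ}$ is therefore $O(y^{-1/2}\ln^2y)$, and Eq.~\eqref{F} follows.

\end{document}
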